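\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}

\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\Rscr}{\mathcal{R}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Poi}[2]{\{#1,#2\}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{A short proof of the extensive resonant normal form\\
  for the Klein-Gordon chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Paleari and Penati proved that a weakly coupled periodic
  Klein-Gordon chain has a resonant normal form of high order, with
  exponentially decaying interactions and with bounds independent of
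  the number of sites. We give a short and self-contained proof of
  their theorem. One inequality, proved by one induction, controls the
  generating functions, the normal form, the remainder and the change
  of coordinates. As a by-product, the energy threshold at order $r$
  improves from $1/r^2$ to $1/r$.
\end{abstract}

\section{Introduction and statement of the results}
\label{s:intro}

Hamiltonian perturbation theory can describe a crystal at positive
temperature only if its estimates survive when the number of particles
tends to infinity at fixed energy per particle. Estimates of this kind
were obtained for approximate integrals of motion
in~\cite{Car07,CarM12,GioPP15}. Paleari and Penati~\cite{PalP16} then
obtained them for a normal form of the Klein-Gordon chain
\begin{equation}
  \label{e.H}
  H(x,y) = \frac12\sum_{j=1}^N \left[ y^2_j + x^2_j + a(x_{j+1}-x_j)^2 \right]
  + \frac14\sum_{j=1}^Nx_j^4 \ ,
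\end{equation}
where $a>0$ and the indices are taken modulo $N$. The purpose of this
paper is to prove their theorem in a simpler way. In a reduced form
the result reads as follows; the full statements are
Proposition~\ref{p.lin} and Theorem~\ref{t.main}.

\begin{theoremA}
  There are absolute constants $C_1,C_2>0$ with the following
  property. For every $N$ and every positive integer $r<C_1/a$, an
  analytic canonical transformation, defined on the ball
  $\norm{z}^2<C_2/r$, conjugates~\eqref{e.H} to
  \[
    H^{(r)} = H_\Omega + Z_0 + \dots + Z_r + P^{(r+1)}\ ,
    \qquad \Poi{H_\Omega}{Z_s}=0\quad (0\le s\le r)\ .
  \]
  Here $H_\Omega$ describes $N$ harmonic oscillators with a common
  frequency, $Z_s$ is homogeneous of degree $2s+2$, and $P^{(r+1)}$
  has no terms of degree below $2r+4$. The norm may be the euclidean
  one or the supremum one.
\end{theoremA}

As in~\cite{PalP16}, the two norms correspond to the regimes of small
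total and of small specific energy. The threshold obtained there is
$C_2/r^2$.

The only earlier proof we know is that of~\cite{PalP16}, which relies
on several lemmas of~\cite{GioPP15}; the
applications~\cite{PalP14b,PelPP15} quote the result. That proof gives
up part of the decay rate at each order, and follows the loss through
a double recursion. A further recursion bounds the remainder, and the
change of coordinates requires estimates of iterated Lie derivatives
on a chain of shrinking domains. Three observations make these steps
unnecessary.

First, we use an exponentially weighted norm in which the Poisson
bracket loses no decay (Lemma~\ref{l.bracket}), so the rate stays
fixed during the whole induction. Second, we solve
$H^{(r)}=T_\Chi^{-1}H$ instead of $T_\Chi H^{(r)}=H$, where $T_\Chi$
is the Lie transform. The known terms of the homological equations and
the terms of the remainder are then a single sequence $\Psi_s$. Since
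$T_\Chi^{-1}$ is majorized by a scalar exponential, the partial sums
of this sequence can be bounded in a few lines (Lemma~\ref{l.main}).
Third, $T_\Chi$ comes from one time dependent Hamiltonian flow, and
the same partial sum bounds the length of its trajectories.

The tools themselves are not new. Seeds, the linear transformation,
the unweighted bracket estimate and the idea of inverting $L_{H_0}$ on
the range of $L_\Omega$ are taken from~\cite{GioPP15,PalP16}. Norms
weighted by the size of the support are standard for lattices, see
e.g.~\cite{Poe90,AbaDHH17}; a version with an infimum over
decompositions appears in~\cite{YinL22}. The recursions for the Lie
transform and its inverse are those of~\cite{GioG78,Gio03}, and the
inverse is already used in~\cite{PalP16} for the remainder. Their
interpretation as a flow is Deprit's~\cite{Dep69}. Finally, a
threshold of order $1/r$ is the one expected from averaging over a
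single frequency; compare the finite energy results
in~\cite{BamG93,PelPP19}. Our contribution is the way these tools are
combined, and no result of the cited papers is assumed below.

Section~\ref{s:ext} introduces the norms. Section~\ref{s:results}
states the results and compares them with~\cite{PalP16}.
Section~\ref{s:proof} contains the proof of the normal form Theorem.
The Appendix deals with the linear transformation and with the
numerical constants.

\section{Extensivity: cyclic symmetry and weighted norms}
\label{s:ext}

\subsection{Cyclic symmetry}

Let $\tau$ be the shift of the chain by one site, acting on $x$, on
$y$, and on functions by composition. A function $F$ is
\emph{cyclically symmetric} if $\tau F=F$, and $f$ is a \emph{seed} of
$F$ if $F=f^\oplus:=\sum_{l=1}^{N}\tau^lf$. We write $\Pscr_s$ for the
finite dimensional space of cyclically symmetric homogeneous
polynomials of degree $2s+2$, and
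\[
  L_FG=\Poi FG=\partial_xF\cdot\partial_yG-\partial_yF\cdot\partial_xG\ ,
  \qquad X_F=(\partial_yF,-\partial_xF)\ .
\]
We use the complex canonical coordinates given by
\[
  x_j=\frac{\xi_j+i\eta_j}{\sqrt2}\ ,\qquad
  y_j=\frac{i\xi_j+\eta_j}{\sqrt2}\ .
\]
For a polynomial $f$, let $\norm f$ be the sum of the moduli of its
coefficients in $\xi,\eta$. In degree $d$, this sum and the analogous
one in $x,y$ differ by a factor at most $2^{d/2}$.

\subsection{Interaction range}

\begin{definition}
  A \emph{decomposition} of $F\in\Pscr_s$ is an absolutely convergent
  series $f=\sum_{m\ge0}f^{(m)}$ such that $f^\oplus=F$, where
  $f^{(m)}$ is homogeneous of degree $2s+2$ and depends only on the
  sites $0,\dots,m$ (modulo $N$). The seed $f$, or $F$ itself, is
  \emph{of class $\Dscr(C,\sigma)$} if there is a decomposition with
  $\norm{f^{(m)}}\le Ce^{-\sigma m}$ for all $m$.
\end{definition}

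Shifting one monomial of a seed does not change $F$. Hence any
monomial supported in $m+1$ consecutive sites can be placed in
$f^{(m)}$. For $\sigma>0$ and $F\in\Pscr_s$ we set
\[
  |F|_{\sigma,1}:=(2s+2)\min\sum_{m\ge0}e^{\sigma m}\norm{f^{(m)}}\ ,
  \qquad
  |F|_{\sigma,\infty}:=(2s+2)\min\,\sup_{m\ge0}e^{\sigma m}\norm{f^{(m)}}\ ,
\]
with the minima taken over all decompositions.\footnote{One
  decomposition has the single term $f^{(N-1)}=F/N$. Along a
  minimizing sequence $\norm{f^{(m)}}\le Ce^{-\sigma m}$, so a
  subsequence converges term by term to a decomposition, which attains
  the minimum.}
These are norms on $\Pscr_s$, and
\begin{equation}
  \label{e.class}
  F \text{ is of class } \Dscr(C,\sigma)
  \quad\Longleftrightarrow\quad |F|_{\sigma,\infty}\le(2s+2)\,C\ .
\end{equation}
From now on $\alpha$ stands for either $1$ or $\infty$.

\begin{lemma}
  \label{l.bracket}
  If $F\in\Pscr_j$ and $G\in\Pscr_l$, then $\Poi FG\in\Pscr_{j+l}$ and
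  \[
    |\Poi FG|_{\sigma,\alpha}\le(2j+2l+2)\,|F|_{\sigma,1}\,|G|_{\sigma,\alpha}\ .
  \]
\end{lemma}

\begin{proof}
  Let $f,g$ be monomials in $\xi,\eta$ with coefficient one, of
  degrees $d=2j+2$ and $d'=2l+2$, supported in $\{0,\dots,m\}$ and
  $\{0,\dots,m'\}$. Expand the seed $\sum_{k=1}^N\Poi f{\tau^kg}$ of
  $\Poi{f^\oplus}{g^\oplus}$ by the Leibniz rule. A given linear factor
  of $f$ and a given linear factor of $g$ contribute for at most one
  $k$, the one which brings them to the same site. So we obtain at
  most $dd'$ monomials with coefficients $\pm1$. Each is supported in
  the union of two overlapping arcs, hence in $m+m'+1$ consecutive
  sites. By bilinearity, decompositions of $F$ and $G$ give a
  decomposition of $\Poi FG$ with
  \[
    \norm{h^{(n)}}\le dd'\sum_{m+m'=n}\norm{f^{(m)}}\,\norm{g^{(m')}}\ .
  \]
  Multiply by $e^{\sigma n}=e^{\sigma m}e^{\sigma m'}$ and take the
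  sum, or the supremum, over $n$.
\end{proof}

\subsection{Hamiltonian vector fields}

For $z=(x,y)\in\CC^{2N}$ let $\norm z$ be either the euclidean or the
supremum norm, and let $B_R=\{\norm z<R\}$. All our transformations
are real, so the results also hold for the real balls.

\begin{lemma}
  \label{l.field}
  If $F\in\Pscr_s$, then
  $\norm{X_F(z)}\le2^{s+1}|F|_{\sigma,1}\norm z^{2s+1}$.
\end{lemma}

\begin{proof}
  Let $f$ be a monomial in $x,y$ of degree $d=2s+2$ with coefficient
  one. Then $X_{f^\oplus}(z)$ is a sum of $d$ vectors. In each of them
  one block of $N$ entries vanishes, and the other is, up to sign, the
  entrywise product of $d-1$ shifted copies of $x$ or $y$. Both norms
  are shift invariant and submultiplicative for the entrywise product,
  so $\norm{X_{f^\oplus}(z)}\le d\norm z^{d-1}$. Finally, $F$ has a
  seed whose coefficients in $x,y$ have moduli adding up to at most
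  $2^{s+1}|F|_{\sigma,1}/d$.
\end{proof}

\section{Results}
\label{s:results}

\subsection{Normalization of the quadratic part}

The quadratic part of~\eqref{e.H} is $\frac12(y\cdot y+x\cdot Ax)$,
where
\[
  A=(1+2a)\left[\Id-\mu(\tau+\tau^{-1})\right]\ge\Id\ ,\qquad
  \mu:=\frac a{1+2a}\ .
\]
Let $\Omega\ge1$ be the mean of the eigenvalues of $A^{1/2}$, and let
$\sigma_0:=-\ln(2\mu)$. The next statement is proved in
Appendix~\ref{a:lin} by a binomial expansion.

\begin{proposition}
  \label{p.lin}
  In the canonical coordinates $q=A^{1/4}x$, $p=A^{-1/4}y$, the
  Hamiltonian~\eqref{e.H} is $H_\Omega+Z_0+H_1$, where
  $H_\Omega=\frac\Omega2\sum_j(q_j^2+p_j^2)$ and
  $\Poi{H_\Omega}{Z_0}=0$. The term $Z_0\in\Pscr_0$ has a seed
  $\zeta_0$ of class $\Dscr(\sqrt{1+2a},\sigma_0)$ with
  $\zeta_0^{(0)}=0$, and $H_1\in\Pscr_1$ is of class
  $\Dscr(1,\sigma_0)$.
\end{proposition}

\subsection{Normal Form Theorem}

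We call the new coordinates $x,y$ again, and put
$L_\Omega:=L_{H_\Omega}$. Given $\Chi_s\in\Pscr_s$ for $1\le s\le r$,
and $\Chi_s:=0$ for $s>r$, the \emph{Lie transform} generated by
$\Chi=\{\Chi_1,\dots,\Chi_r\}$ is the operator on formal power series
\[
  T_\Chi:=\sum_{s\ge0}E_s\ ,\qquad E_0:=\Id\ ,\qquad
  E_s:=\sum_{j=1}^s\frac js\,L_{\Chi_j}E_{s-j}\ .
\]
Applied to the coordinate functions it gives a map, denoted by
$T_\Chi(z)$.

\begin{theorem}
  \label{t.main}
  Let $\Omega>0$ and $0<\sigma_*<\sigma_1<\sigma_0=-\ln(2\mu)$. Let
  $H=H_\Omega+Z_0+H_1$ be real, with
  $H_\Omega=\frac\Omega2\sum_j(x_j^2+y_j^2)$. Assume that
  $Z_0\in\Pscr_0$ satisfies $L_\Omega Z_0=0$ and has a seed $\zeta_0$
  of class $\Dscr(C_{\zeta_0},\sigma_0)$ with $\zeta_0^{(0)}=0$, and
  that $H_1\in\Pscr_1$ is of class $\Dscr(C_{h_1},\sigma_1)$. Set
  \begin{equation}
    \label{e.const}
    \gamma:=\Omega\ ,\qquad
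    \mu_*:=\frac{\Omega\,(1-e^{-(\sigma_0-\sigma_1)})}{8C_{\zeta_0}e^{\sigma_1}}\ ,
    \qquad
    C_*:=\frac{2C_{h_1}}{\gamma\,(1-e^{-(\sigma_1-\sigma_*)})}\ .
  \end{equation}
  Then for every positive integer $r<\mu_*/(2\mu)$ there is a real
  generating sequence $\Chi=\{\Chi_1,\dots,\Chi_r\}$ such that
  $T_\Chi H^{(r)}=H$, where
  \[
    H^{(r)}=H_\Omega+Z_0+\dots+Z_r+P^{(r+1)}\ ,\qquad
    P^{(r+1)}=\sum_{s>r}H^{(r)}_s\ ,
  \]
  with $Z_s,H^{(r)}_s\in\Pscr_s$ and $L_\Omega Z_s=0$. Moreover, with
  $C_r:=64r^2C_*$ and
  $\sigma_s:=\sigma_1-\frac{s-1}r(\sigma_1-\sigma_*)$ for $s\ge1$:
  \begin{enumerate}[label=(\roman*)]
  \item $\Chi_s$ is of class
    $\Dscr\bigl(C_r^{s-1}\frac{C_{h_1}}{\gamma s},\sigma_s\bigr)$ for
    $1\le s\le r$;
  \item $Z_s$ is of class
    $\Dscr\bigl(C_r^{s-1}\frac{C_{h_1}}{s},\sigma_s\bigr)$ for
    $1\le s\le r$;
  \item if
    \begin{equation}
      \label{e.R}
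      R^2\le\frac1{128\,rC_*}\ ,
    \end{equation}
    then $T_\Chi$ and $T_\Chi^{-1}$ are analytic canonical
    transformations on $B_{2R/3}$, and
    \[
      B_{R/3}\subset T_\Chi^{\pm1}B_{2R/3}\subset B_R\ ,\qquad
      \norm{T_\Chi^{\pm1}(z)-z}\le16\,C_*R^3\quad\text{on }B_{2R/3}\ ;
    \]
  \item $H^{(r)}_s$ is of class
    $\Dscr\bigl(2(96\,rC_*)^{s-1}C_{h_1},\sigma_*\bigr)$ for $s>r$,
    and under~\eqref{e.R} the series $P^{(r+1)}$ converges to an
    analytic function on $B_{2R/3}$.
  \end{enumerate}
\end{theorem}

\subsection{Some remarks}

\paragraph{Comparison with the original statement.}
Theorem~3.1 of~\cite{PalP16} asserts the existence of suitable
$\gamma,\mu_*,C_*$ when $\sigma_*\ge\max(\ln4,\sigma_0/4)$. Its items
(i) and (ii) are the ones above. Its items (iii) and (iv) assume
$\sigma_*=\sigma_0/4$ and $R^2<2/(3(1+e)C_r)$, which
implies~\eqref{e.R}, and have the larger constants $4^4C_*$ and
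$96r^2C_*$ in place of $16C_*$ and $96rC_*$. It is therefore contained
in Theorem~\ref{t.main}. In Appendix~\ref{a:const} we check that the
particular values of $\gamma,\mu_*,C_*$ given in~\cite{PalP16} are
recovered too.

\paragraph{The Theorem of the Introduction.}
With the choice $\sigma_1=\sigma_0/2$ made in~\cite{PalP16}, the
constant $\mu_*$ is of order $\sqrt\mu$, there as here. To reach
$r<C_1/a$ we take rates independent of $a$. Let $C_1=1/140$, so that
$a<1/140$, and use Proposition~\ref{p.lin} with $\sigma_1=\ln4$,
$\sigma_*=\ln2$. Then $\mu_*>1/70$ and $C_*\le4$. Since $\mu\le a$,
Theorem~\ref{t.main} applies for all $r<C_1/a$ with $R^2=1/(512r)$.
This gives the Theorem of the Introduction with $C_2=1/1152$.

\paragraph{Two conventions.}
The polynomial norm is introduced in~\cite{PalP16} through the
coefficients in $x,y$, but item (ii) requires those in $\xi,\eta$.
Indeed the average of $x_0^4$ is $\frac38(x_0^2+y_0^2)^2$, whose real
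coefficients add up to $3/2$. If real coefficients are preferred,
converting hypotheses and conclusions costs a factor $2$ in
$C_{\zeta_0}$ and a factor $16\cdot2^{s-1}$ at order $s$. This can be
absorbed in $\gamma,\mu_*,C_*$, except in the bound for $Z_1$, where
the example shows that some factor is needed. Similarly, one may wish
to stop the decompositions at $m=N-1$. Collecting the tail in the last
term costs a factor at most $(1-e^{-\sigma_*})^{-1}$. It does not arise for
$Z_1$, and elsewhere it is absorbed in $\gamma$ and $C_*$.

\section{Proof of Theorem \ref{t.main}}
\label{s:proof}

Write $H_0:=H_\Omega+Z_0$. The bound on $r$ and the value of $\gamma$
are used only through
\begin{equation}
  \label{e.gamma}
  0<\gamma\le2\Omega\,(1-r\mu/\mu_*)\ .
\end{equation}

\subsection{Homological equation and formal algorithm}

\paragraph{The homological equation.}
The operator $L_\Omega$ is diagonal on monomials:
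$L_\Omega\,\xi^j\eta^k=i\Omega(|k|-|j|)\,\xi^j\eta^k$. Let $\Pi$ be
the projection which keeps the monomials with $|j|=|k|$, and let
$\Rscr_s:=(\Id-\Pi)\Pscr_s=L_\Omega\Pscr_s$. In even degree the
nonzero eigenvalues have modulus at least $2\Omega$. Acting on each
term of a decomposition, we see that in all our norms $\Pi$ and
$\Id-\Pi$ are bounded by $1$, and $L_\Omega^{-1}$ is bounded on
$\Rscr_s$ by $1/(2\Omega)$.

\begin{lemma}
  \label{l.hom}
  For $1\le s\le r$ the operator $L_{H_0}$ is a bijection of
  $\Rscr_s$, and
  $|L_{H_0}F|_{\sigma,\alpha}\ge\gamma|F|_{\sigma,\alpha}$ for all
  $F\in\Rscr_s$ and $0<\sigma\le\sigma_1$.
\end{lemma}

\begin{proof}
  Since $L_{Z_0}$ commutes with $L_\Omega$, it preserves $\Rscr_s$.
  From $\zeta_0^{(0)}=0$ and $e^{-\sigma_0}=2\mu$ we get
  \[
    |Z_0|_{\sigma,1}\le2C_{\zeta_0}\sum_{m\ge1}e^{-(\sigma_0-\sigma_1)m}
    =\frac{\Omega\mu}{2\mu_*}\ .
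  \]
  As $2s+2\le4r$, Lemma~\ref{l.bracket} and~\eqref{e.gamma} give
  $|L_{H_0}F|_{\sigma,\alpha}\ge
  (2\Omega-4r|Z_0|_{\sigma,1})|F|_{\sigma,\alpha}
  \ge\gamma|F|_{\sigma,\alpha}$.
  So $L_{H_0}$ is injective on the finite dimensional space $\Rscr_s$.
\end{proof}

\paragraph{The algorithm.}
Define
\begin{equation}
  \label{e.D}
  D_0:=\Id\ ,\qquad D_s:=-\sum_{j=1}^s\frac js\,D_{s-j}L_{\Chi_j}\ ,
  \qquad W_t:=\sum_{j=1}^rj\,t^{j-1}\Chi_j\ .
\end{equation}
In terms of $T_t:=\sum_st^sE_s$ and $U_t:=\sum_st^sD_s$, the two
recursions read
\begin{equation}
  \label{e.ode}
  \dot T_t=L_{W_t}T_t\ ,\qquad \dot U_t=-U_tL_{W_t}\ ,\qquad T_0=U_0=\Id\ .
\end{equation}
On power series truncated at any fixed degree these are finite
dimensional linear equations. They show that $U_tT_t$ is constant,
whence $T_\Chi^{-1}=\sum_sD_s$. Thus $H^{(r)}:=T_\Chi^{-1}H$ has
quadratic part $H_0$, and for $s\ge1$ its component in $\Pscr_s$ is
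$D_sH_0+D_{s-1}H_1=L_{H_0}\Chi_s+\Psi_s$, where
\begin{equation}
  \label{e.Psi}
  \Psi_s:=D_{s-1}H_1+\sum_{j=1}^{\min(s-1,r)}\frac js\,D_{s-j}L_{H_0}\Chi_j\ .
\end{equation}
Note that $\Psi_1=H_1$, and that $\Psi_s$ involves only
$\Chi_1,\dots,\Chi_{s-1}$. By Lemma~\ref{l.hom} we may define
$Z_s$ and $\Chi_s\in\Rscr_s$, successively for $s=1,\dots,r$, by
\[
  Z_s:=\Pi\Psi_s\ ,\qquad L_{H_0}\Chi_s=-(\Id-\Pi)\Psi_s\ .
\]
They are real, because complex conjugation commutes with $L_{H_0}$ and
$L_\Omega$, hence with $\Pi$. Now $H^{(r)}$ has the required form,
with
\[
  H^{(r)}_s=\Psi_s\qquad\text{for }s>r\ .
\]
For $1\le s\le r$ and $0<\sigma\le\sigma_1$ we have
\begin{equation}
  \label{e.chi}
  |Z_s|_{\sigma,\alpha}\le|\Psi_s|_{\sigma,\alpha}\ ,\qquad
  \gamma|\Chi_s|_{\sigma,\alpha}\le|L_{H_0}\Chi_s|_{\sigma,\alpha}
  \le|\Psi_s|_{\sigma,\alpha}\ .
\end{equation}
So only the sequence $\Psi_s$ has to be estimated.

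\subsection{The main estimate}

\begin{lemma}
  \label{l.main}
  Let $0<\sigma\le\sigma_1$ and $\rho>0$ satisfy
  $16(r+1)\rho\,|H_1|_{\sigma,1}\le\gamma$. Then for all $n\ge1$
  \[
    S_{n,\alpha}:=\sum_{s=1}^n|\Psi_s|_{\sigma,\alpha}\,\rho^{s-1}
    \le(3e^{\theta_n}-2)\,|H_1|_{\sigma,\alpha}\ ,
    \qquad\theta_n:=\frac{n+1}{4(r+1)}\ .
  \]
  In particular $S_{n,\alpha}\le2|H_1|_{\sigma,\alpha}$ for $n\le r$,
  because $e^{1/4}<4/3$.
\end{lemma}

\begin{proof}
  We omit the index $\sigma$ and argue by induction on $n$, for both
  values of $\alpha$ together. Let $\nu:=\min(n-1,r)$. Then
  $S_{\nu,\alpha}\le2|H_1|_\alpha$ by the inductive hypothesis (for
  $n=1$ the sum is empty). Put $\lambda_j:=(2n+2)|\Chi_j|_1$ and define
  $d_k\ge0$ by
  \[
    \sum_{k\ge0}d_kt^k=\exp\sum_{j=1}^{\nu}\lambda_jt^j\ .
  \]
  By~\eqref{e.chi} we have
  $\sum_{j\le\nu}\lambda_j\rho^j\le(2n+2)\rho\,S_{\nu,1}/\gamma\le\theta_n$,
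  and so $\sum_kd_k\rho^k\le e^{\theta_n}$.

  Clearly $d_0=1$, and differentiation in $t$ gives
  $d_k=\sum_{j=1}^k\frac jk\,d_{k-j}\lambda_j$ for $1\le k<n$. Up to the
  sign, this is the recursion~\eqref{e.D} with $\lambda_j$ in place of
  $L_{\Chi_j}$. By Lemma~\ref{l.bracket}, $\lambda_j$ bounds
  $L_{\Chi_j}:\Pscr_l\to\Pscr_{l+j}$ whenever $l+j\le n$. Hence, by
  induction on $k$,
  \[
    |D_kF|_\alpha\le d_k|F|_\alpha
    \qquad\text{for }F\in\Pscr_l\ ,\quad l\ge1\ ,\quad l+k\le n\ .
  \]
  Using this and~\eqref{e.chi} in~\eqref{e.Psi}, we find for $s\le n$
  \[
    |\Psi_s|_\alpha\le d_{s-1}|H_1|_\alpha
    +\sum_{j=1}^{\min(s-1,r)}d_{s-j}|\Psi_j|_\alpha\ .
  \]
  Multiplying by $\rho^{s-1}$ and summing, we conclude that
  \[
    S_{n,\alpha}\le e^{\theta_n}|H_1|_\alpha+(e^{\theta_n}-1)S_{\nu,\alpha}
    \le(3e^{\theta_n}-2)|H_1|_\alpha\ .\qedhere
  \]
\end{proof}

\subsection{Conclusion of the proof}

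The functions $\Psi_s$ do not depend on $\sigma$ or $\rho$, so we may
choose these as we please. We have
$|H_1|_{\sigma,\infty}\le4C_{h_1}$ for $\sigma\le\sigma_1$. Also, by
the concavity of $1-e^{-x}$,
\begin{equation}
  \label{e.H1}
  |H_1|_{\sigma_s,1}\le\frac{4C_{h_1}}{1-e^{-(\sigma_1-\sigma_s)}}
  \le\frac{2\gamma C_*\,r}{s-1}\qquad\text{for }2\le s\le r+1\ .
\end{equation}

\paragraph{The generating sequence and the normal form.}
For $s=1$, items (i) and (ii) follow from~\eqref{e.class}
and~\eqref{e.chi} with $\sigma=\sigma_1$. For $2\le s\le r$,
by~\eqref{e.H1} we can apply Lemma~\ref{l.main} with $\sigma=\sigma_s$
and
\begin{equation}
  \label{e.rho}
  \rho^{-1}=\frac{32\,r(r+1)C_*}{s-1}\le\frac{3C_r}{4(s-1)}\ .
\end{equation}
The first term of $S_{r,\infty}$ is $|H_1|_{\sigma_s,\infty}$, so each
of the others is at most $|H_1|_{\sigma_s,\infty}\le4C_{h_1}$. Therefore
\[
  \frac{|\Psi_s|_{\sigma_s,\infty}}{2s+2}
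  \le\frac{2C_{h_1}}{s+1}\Bigl(\frac34C_r\Bigr)^{s-1}
  \le\frac{C_{h_1}}s\,C_r^{s-1}\ ,
\]
and (i), (ii) follow again from~\eqref{e.class} and~\eqref{e.chi}.

\paragraph{The remainder.}
From now on $\sigma=\sigma_*=\sigma_{r+1}$ and $\rho^{-1}=64\,rC_*$.
Lemma~\ref{l.main} applies, since $|H_1|_{\sigma_*,1}\le2\gamma C_*$
by~\eqref{e.H1}. For $s>r$ we have
$\theta_s\le(s+1)/8\le3(s-1)/8$. As $e^{3/8}<3/2$, we get
\[
  \frac{|\Psi_s|_{\sigma_*,\infty}}{2s+2}
  \le\frac{12\,C_{h_1}}{2s+2}\,e^{\theta_s}\rho^{1-s}
  \le2C_{h_1}(96\,rC_*)^{s-1}\ ,
\]
which is the bound in (iv).

\paragraph{The canonical transformation.}
Condition~\eqref{e.R} says that $2R^2\le\rho$. By
Lemma~\ref{l.field}, \eqref{e.chi} and Lemma~\ref{l.main},
\[
  \int_0^1\sup_{B_R}\norm{X_{W_t}}\,dt
  \le4R^3\sum_{s=1}^r|\Chi_s|_{\sigma_*,1}(2R^2)^{s-1}
  \le\frac{4R^3S_{r,1}}\gamma\le16\,C_*R^3\le\frac R8\ .
\]
Hence a solution of $\dot z=X_{W_t}(z)$ which is in $B_{2R/3}$ at
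$t=0$, or at $t=1$, stays in $B_R$ for all $t\in[0,1]$ and moves by at
most $16C_*R^3$. Let $\Phi_t$ be the flow from time $0$ to time $t$.
Then $\Phi_1$ and the backward flow $\Phi_1^{-1}$ are analytic and
canonical on $B_{2R/3}$. Both send $B_{2R/3}$ into $B_R$ and $B_{R/3}$
into $B_{2R/3}$, so they satisfy the inclusions and the bound in (iii).

It remains to identify them with the Lie transforms. For every
polynomial $F$ we have
$\frac d{dt}(F\circ\Phi_t)=-(L_{W_t}F)\circ\Phi_t$. Thus, on truncated
Taylor series at the origin, $F\mapsto F\circ\Phi_t$ solves the same
Cauchy problem~\eqref{e.ode} as $U_t$. It follows that
$T_\Chi^{-1}F$ and $T_\Chi F$ are the expansions of $F\circ\Phi_1$ and
$F\circ\Phi_1^{-1}$ in homogeneous polynomials. These expansions
converge on $B_{2R/3}$, as one sees by restricting the two holomorphic
functions to complex lines through the origin. Taking for $F$ the
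coordinates proves (iii), and taking $F=H$ completes (iv).\qed

\section{Appendix}

\subsection{Proof of Proposition \ref{p.lin}}
\label{a:lin}

The transformation is canonical because $A$ is symmetric, and it turns
the quadratic part into $\frac12(q\cdot A^{1/2}q+p\cdot A^{1/2}p)$.
The matrix $A^{1/2}$ commutes with $\tau$, so all its diagonal entries
equal $\Omega$. In the complex coordinates associated with $q,p$ we
thus have
\[
  H_\Omega=i\Omega\,\xi\cdot\eta\ ,\qquad
  Z_0=\Bigl(i\sum_{l=1}^{N-1}(A^{1/2})_{0l}\,\xi_0\eta_l\Bigr)^\oplus\ ,
\]
and $L_\Omega Z_0=0$. Put $u:=\mu(\tau+\tau^{-1})$. Then $u^m$ is
$\mu^m$ times a sum of $2^m$ shifts $\tau^l$ with $|l|\le m$. Expand
$A^{1/2}=\sqrt{1+2a}\,\sum_m\binom{1/2}m(-u)^m$ and place the off
diagonal contribution of the $m$-th term in $\zeta_0^{(m)}$. Then
$\zeta_0^{(0)}=0$ and $\norm{\zeta_0^{(m)}}\le\sqrt{1+2a}\,(2\mu)^m$.

Next, $x_0=(1+2a)^{-1/4}\sum_nc_n(u^nq)_0$, where $c_n>0$ and
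$\sum_nc_nt^n=(1-t)^{-1/4}$. Expand the seed $x_0^4/4$ of $H_1$, and
consider the terms with $n_1+\dots+n_4=m$. They are multiples of
products $q_{l_1}q_{l_2}q_{l_3}q_{l_4}$, of norm $4$, with
$|l_i-l_j|\le n_i+n_j\le m$ for $i\ne j$. So they can be placed in
$h_1^{(m)}$, and
\[
  \norm{h_1^{(m)}}\le(2\mu)^m\sum_{n_1+\dots+n_4=m}c_{n_1}c_{n_2}c_{n_3}c_{n_4}
  =(2\mu)^m=e^{-\sigma_0m}\ ,
\]
since the sum is the coefficient of $t^m$ in $(1-t)^{-1}$.\qed

\subsection{The constants of Paleari and Penati}
\label{a:const}

This subsection is not needed for Theorem~\ref{t.main}. The values
given in the proof in~\cite{PalP16} are
\[
  \mu_*'=\frac{\Omega\kappa}{8C_{\zeta_0}e^{\sigma_1}}\ ,\qquad
  \gamma'=2\Omega\Bigl(1-\frac{r\mu}{\mu_*'}\Bigr)\ ,\qquad
  C_*'=\frac{C_{h_1}}{\gamma'\kappa}\ ,
\]
where
\[
  \kappa=(1-e^{-\sigma_0})(1-e^{-(\sigma_0-\sigma_*)})\,
  \frac{\min(\sigma_0-\sigma_1,\sigma_1-\sigma_*)}{\sigma_0-\sigma_*}\ .
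\]
We check that the statement of~\cite{PalP16} holds with these values.
By concavity, $\kappa$ is at most $1-e^{-(\sigma_0-\sigma_1)}$ and at
most $1-e^{-(\sigma_1-\sigma_*)}$. So $\mu_*'\le\mu_*$, the choice
$\gamma=\gamma'$ satisfies~\eqref{e.gamma}, and with it
\eqref{e.const} gives $C_*\le2C_*'$.

The factor $2$ is harmless in (iii), because $96(1+e)>256$ and
$32<4^4$. It is absorbed by the factor $s-1$ of~\eqref{e.rho} in (i)
and (ii) when $s\ge3$, and by the spare factor $r$ in (iv) when
$r\ge2$. The bounds for $s=1$ do not involve $C_*$. In the remaining
cases $s=2$ or $r=1$, and~\eqref{e.Psi} reduces to
\[
  \Psi_s=\frac{(-L_{\Chi_1})^{s-1}}{(s-1)!}
  \Bigl(\frac{s-1}sH_1+\frac1sZ_1\Bigr)\ .
\]
By~\eqref{e.chi} and~\eqref{e.H1} we have
$|\Chi_1|_{\sigma_2,1}\le4rC_*'$. Since
$\prod_{k=1}^{s-1}\frac{2k+4}k\le6^{s-1}$, Lemma~\ref{l.bracket} shows
that $\Psi_s$ is of class
$\Dscr\bigl(\frac{2C_{h_1}}{s+1}(24\,rC_*')^{s-1},\sigma_2\bigr)$. This
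is enough in both cases, as $\sigma_2=\sigma_*$ when $r=1$.

\end{document}
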